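# Optimal Sample Size for Mining Top-$K$ Frequent Itemsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, within absolute constant factors, how many random transactions are needed to compute an $\varepsilon$-approximation to the top-$K$ frequent itemsets of size at most $w$ with probability $1-\delta$. Over $n$ items the answer is $\Theta(\varepsilon^{-2}\ln(nK/\delta))$, for every $w$. It is attained in polynomial time, and progressive sampling cannot improve it in the worst case. Our algorithm adapts to the dataset: $n$ can be replaced by the average transaction length, which need not be known.

We also show that the usual method, which returns the top-$K$ itemsets of the sample, is not optimal. Its sample size is $\Theta(\varepsilon^{-2}\ln(nK/\delta)+\varepsilon^{-1}\ln m)$, where $m$ is the number of itemsets of size at most $w$. Both results have tight versions for every bound on the transaction length.

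## 1 Introduction

The top-$K$ frequent itemsets of a dataset are the sets of items that occur at least as often as the $K$-th most frequent one. When the dataset is too large to be scanned repeatedly, it is natural to approximate them from a random sample of its transactions.

The standard analyses make the sample large enough to estimate the frequencies of all itemsets at once. This is more than the task requires, since only $K$ frequencies have to be reported. In this paper we find the sample size that the task does require, and give an algorithm that attains it.

### 1.1 Previous work

Pietracaprina, Riondato, Upfal and Vandin [13] introduced the notion of approximation that we study. They proved that the top-$K$ itemsets of a sample of size
$$\frac{2}{\varepsilon^2}\ln\frac{2m+K(m-K)}{\delta}$$
form an $\varepsilon$-approximation with probability $1-\delta$. We call this method *direct mining*. They showed that its bound is tight for constant $K$, $w$ and $\varepsilon$, and gave a progressive algorithm that stops earlier on some inputs. They left open the problem of finding matching upper and lower bounds in all cases.

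For mining with a fixed frequency threshold, Chakaravarthy, Pandit and Sabharwal [4] obtained a sample size linear in the maximum transaction length $\Delta$. Riondato and Upfal [15] proved the bound $O(\varepsilon^{-2}(d+\ln(1/\delta)))$, also for top-$K$ mining, where $d\le\Delta$ bounds the VC-dimension of the itemsets. Their approximation is stricter, since it must contain every true top-$K$ itemset. Rademacher averages give data-dependent refinements [12, 16]. These methods control the errors of all itemsets. For unrestricted $w$, this takes $\Omega(\Delta/\varepsilon^2)$ transactions in the worst case (see Theorem 5 with $K=m$). Liberty et al. [9] prove lower bounds on the space of sketches for this stronger task.

Closer to our approach, Ji and Wan [5] first select the $K$ most frequent items and then estimate the frequencies of their pairs. If their idea is applied to itemsets of all relevant sizes, a union bound leaves a term $\varepsilon^{-2}\ln^2K$.

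Ravi Kiran [14] proposed counting only the *negative border*, a notion used for sampling by Toivonen [17]. The abstract of [14], which is the part of that report we rely on, announces a bound independent of $w$ and logarithmic in $n$. We use the negative border too. Theorems 6 and 7 show, however, that no analysis of direct mining can give the bound $O(\varepsilon^{-2}\ln(nK/\delta))$ for the approximation of [13].

### 1.2 Our contribution

Let $m(s)=\sum_{i=1}^{w}\binom si$, so that $m=m(n)$. Consider the datasets whose transactions have at most $\Delta$ items, where $1\le\Delta\le n$, and put
$$\Lambda=\ln\frac{2\Delta\min\{K,m(\Delta)\}}{\delta}.$$
Our main result is that, for all $K\le m$, all $w$, all $\varepsilon\le1/40$ and all $\delta\le1/4$, the optimal sample size is
$$\Theta\left(\Lambda/\varepsilon^2\right).\tag{1}$$
The lower bound applies to the expected sample size of any algorithm, whatever its stopping rule. Taking $\Delta=n$ solves the problem left open in [13]. For unrestricted $w$, the term $\Delta$ in the worst-case bound of [15] is replaced by $\ln(\Delta K)$.

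We also prove that the sample size needed by direct mining is
$$\Theta\left(\frac{\Lambda}{\varepsilon^2}+\frac{\ln m(\Delta)}{\varepsilon}\right).\tag{2}$$
Thus the term $\ln m$ in the bound of [13] needs only one factor $1/\varepsilon$, and it does need that factor. The same expression is the optimal sample size, over all algorithms, for the stricter approximation of [15].

To attain (1) we give a levelwise search [2] with a lowered threshold [17]. The search does not expand an itemset that has many nearly cost-free extensions. We show that this limits it to $K^{O(1)}$ itemsets. We also show that any true top-$K$ itemset at which it is stopped in this way can be used to generate $K$ acceptable itemsets at random. The generation uses exponential weights, whose stability under the change of one record is familiar from [11]. We turn this stability into a high-probability bound by the martingale argument of Aden-Ali et al. [1].

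Section 2 fixes the notation. Section 3 analyzes direct mining. Section 4 presents the algorithm for $n\le K$, and Section 5 reduces the general case to this one by progressive sampling. Section 6 proves the lower bounds, and Section 7 lists the remaining questions.

## 2 Preliminaries

A dataset $\mathcal D$ is a finite multiset of subsets of a universe $\mathcal I$ of $n$ items. These subsets are called transactions. An itemset is a nonempty subset of $\mathcal I$, and $U(\mathcal I,w)$ is the family of the $m$ itemsets of size at most $w$. For a multiset $\mathcal T$ of transactions, $\sigma_{\mathcal T}(x)$ and $f_{\mathcal T}(x)$ are the number and the fraction of its members that contain $x$. Samples are drawn from $\mathcal D$ uniformly with replacement.

Fix $1\le K\le m$. Order $U(\mathcal I,w)$ by decreasing $f_{\mathcal T}$, breaking ties in favor of smaller itemsets and then arbitrarily. Let $F_{\mathcal T}$ consist of the first $K$ itemsets, and let $f^{(K)}_{\mathcal T}$ be the frequency of the last of them. The set $\mathrm{TOPK}(\mathcal T)$ consists of the pairs $(x,f_{\mathcal T}(x))$ with $x\in U(\mathcal I,w)$ and $f_{\mathcal T}(x)\ge f_{\mathcal T}^{(K)}$. We abbreviate $f=f_{\mathcal D}$ and $f^{(K)}=f^{(K)}_{\mathcal D}$.

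**Definition 1 ([13]).** *An $\varepsilon$-approximation reports at least $K$ distinct itemsets of $U(\mathcal I,w)$, each with an estimate, so that:*

- **P1:** *every reported $x$ has $f(x)\ge f^{(K)}-\varepsilon$;*
- **P2:** *every $x\in U(\mathcal I,w)$ with $f(x)\ge f^{(K)}+\varepsilon$ is reported;*
- **P3:** *the estimate for each reported $x$ is within $\varepsilon$ of $f(x)$.*

We call an approximation *complete* if it reports every itemset of $\mathrm{TOPK}(\mathcal D)$. This is the notion used in [15].

The family $F_{\mathcal T}$ is closed under taking nonempty subsets, so its members have size at most $\log_2(K+1)$. Let $F^+_{\mathcal T}$ consist of the members of $U(\mathcal I,w)$ of the form $z\cup\{a\}$, with $z\in F_{\mathcal T}\cup\{\emptyset\}$ and $a\in\mathcal I$. Then $F_{\mathcal T}\subseteq F_{\mathcal T}^+$ and $|F_{\mathcal T}^+|\le n(K+1)$.

For $x\in U(\mathcal I,w)\setminus F_{\mathcal T}$, fix a minimal nonempty subset $\partial_{\mathcal T}x$ of $x$ that is not in $F_{\mathcal T}$. It lies in $F^+_{\mathcal T}$ and has frequency at most $f_{\mathcal T}^{(K)}$. We write $\partial=\partial_{\mathcal D}$.

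**Fact 1.** *Let $t\hat p$ be binomial with parameters $t$ and $p$, and let $\eta>0$. Then*
$$\Pr(|\hat p-p|\ge\eta)\le2e^{-2t\eta^2},\tag{3}$$
$$\Pr(\hat p\le p-\eta)\le e^{-t\eta^2/(2p)},\tag{4}$$
$$\Pr(\hat p\ge\eta)\le(ep/\eta)^{t\eta}\quad\text{if }p\le\eta,\tag{5}$$
$$\Pr(|\hat p-p|\ge\eta)\le15\,p\,e^{-2t\eta^2}\quad\text{if }t\eta^2\ge1.\tag{6}$$

*Proof.* The first three are the Hoeffding and Chernoff bounds. For (6), let $\psi=\ln((1-p)/p)/(1-2p)$, with $\psi=2$ at $p=1/2$. The Kearns–Saul inequality [3, 7] bounds the moment generating function of a centered Bernoulli variable at $s$ by $e^{s^2/(4\psi)}$. The probability in (6) is therefore at most $2e^{-t\eta^2\psi}$.

We have $\psi\ge2$, and also $\psi\ge\ln(1/p)$. The latter is clear for $p\ge1/2$, and for $p<1/2$ it follows from $-\ln(1-p)\le2p\ln2\le2p\ln(1/p)$. Hence $t\eta^2\psi\ge\ln(1/p)+2(t\eta^2-1)$. Since $2e^2<15$, (6) follows. □

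Our upper bounds use the following condition on a sample $\mathcal S$:

**(A)** $|f_{\mathcal S}(x)-f(x)|<\eta$ for every $x\in F_{\mathcal D}^+$.

**Lemma 1.** *If (A) holds, then for $x\in U(\mathcal I,w)$:*

1. *$f(x)\ge f^{(K)}$ implies $f_{\mathcal S}(x)>f^{(K)}-\eta$;*
2. *$|f_{\mathcal S}^{(K)}-f^{(K)}|<\eta$;*
3. *$f(x)\ge f^{(K)}+2\eta$ implies $x\in F_{\mathcal S}$.*

*Proof.* The first claim is immediate for $x\in F_{\mathcal D}$. Otherwise $f(x)=f(\partial x)=f^{(K)}$. Then $x$ and $\partial x$ occur in the same transactions, and we apply (A) to $\partial x$.

The first claim gives $f_{\mathcal S}^{(K)}>f^{(K)}-\eta$. If $f(x)\le f^{(K)}$, then (A), applied to $x$ or to $\partial x$, gives $f_{\mathcal S}(x)<f^{(K)}+\eta$. This covers all but at most $K-1$ itemsets, which proves the second claim.

In the third claim $x\in F_{\mathcal D}$, so $f_{\mathcal S}(x)>f^{(K)}+\eta>f_{\mathcal S}^{(K)}$. □

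## 3 Upper bound for direct mining

Let $W_1=\mathrm{TOPK}(\mathcal S)$. Let $W_2$ consist of the pairs $(x,f_{\mathcal S}(x))$ with $x\in U(\mathcal I,w)$ and $f_{\mathcal S}(x)\ge f_{\mathcal S}^{(K)}-2\eta$. Besides (A), we need a one-sided condition with a parameter $\rho>0$:

**(B)** $f_{\mathcal S}(x)<\max\{f(x),f^{(K)}-\varepsilon\}+\eta+\rho$ for every $x\in U(\mathcal I,w)\setminus F_{\mathcal D}$.

**Lemma 2.** *Let $\kappa\in\{1,2\}$ and $2\kappa\eta+\rho\le\varepsilon$. If (A) and (B) hold, then $W_\kappa$ is an $\varepsilon$-approximation, and it is complete for $\kappa=2$.*

*Proof.* By Lemma 1, a reported itemset $x$ satisfies
$$f_{\mathcal S}(x)>f^{(K)}-(2\kappa-1)\eta\ge f^{(K)}-\varepsilon+\eta+\rho.$$
If $x\in F_{\mathcal D}$, then **P1** and **P3** are immediate. Otherwise, comparison with (B) gives $f(x)>f^{(K)}-\varepsilon$ and $f_{\mathcal S}(x)-f(x)<\eta+\rho$. Moreover, $f(x)-f_{\mathcal S}(x)\le f^{(K)}-f_{\mathcal S}(x)<(2\kappa-1)\eta$. So **P1** and **P3** hold in this case too.

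Property **P2** follows from the third claim of Lemma 1. Completeness of $W_2$ follows from the first two. □

Condition (B) involves nearly all itemsets, but it is cheap to ensure because it depends only on events of small probability.

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1)$ and $\kappa\in\{1,2\}$. Let $\mathcal S$ be a sample of size*
$$t\ge\frac2{\varepsilon^2}\left(\kappa\sqrt{\ln\frac{4n(K+1)}\delta}+\sqrt{\varepsilon\ln\frac{2m}\delta}\right)^2,$$
*and put $\eta=\sqrt{\ln(4n(K+1)/\delta)/(2t)}$. With probability at least $1-\delta$, the set $W_\kappa$ is an $\varepsilon$-approximation, complete if $\kappa=2$.*

*Proof.* Put $\rho=\sqrt{2\varepsilon\ln(2m/\delta)/t}$, so that $2\kappa\eta+\rho\le\varepsilon$. By (3), condition (A) fails with probability at most $\delta/2$.

For $x\notin F_{\mathcal D}$, let $p_x$ and $\hat p_x$ be the fractions of transactions of $\mathcal D$ and of $\mathcal S$ that contain $\partial x$ but not $x$. Then
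$$\Pr\bigl(\hat p_x\le\min\{p_x,\varepsilon\}-\rho\bigr)\le e^{-t\rho^2/(2\varepsilon)}.\tag{7}$$
For $p_x\le\varepsilon$ this follows from (4), and for larger $p_x$ it follows by stochastic monotonicity. If (A) holds and the event in (7) does not occur, then
$$f_{\mathcal S}(x)=f_{\mathcal S}(\partial x)-\hat p_x<f(\partial x)-\min\{p_x,\varepsilon\}+\eta+\rho.$$
Since $f(\partial x)-\min\{p_x,\varepsilon\}=\max\{f(x),f(\partial x)-\varepsilon\}$ and $f(\partial x)\le f^{(K)}$, this gives (B) for $x$. The probabilities in (7) sum to at most $\delta/2$, and Lemma 2 applies. □

As in [4], a bound on the transaction length limits the number of itemsets that can be frequent. This removes the dependence on $n$.

**Theorem 2.** *Suppose that all transactions have at most $\Delta$ items, and let $\eta=\varepsilon/5$. There is an absolute constant $C$ such that, for $t\ge C(\varepsilon^{-2}\Lambda+\varepsilon^{-1}\ln m(\Delta))$, with probability at least $1-\delta$, $W_1$ is an $\varepsilon$-approximation and $W_2$ is a complete one.*

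*Proof.* Put $\rho=\eta$. The frequencies of all itemsets in $U(\mathcal I,w)$ sum to at most $m(\Delta)$. Those in $F_{\mathcal D}^+$ also sum to at most $(K+1)\Delta$, because $\sum_af(z\cup\{a\})\le\Delta$ for each $z$. By (6), condition (A) fails with probability at most $30\Delta\min\{K,m(\Delta)\}e^{-2t\eta^2}$.

At most $e^2m(\Delta)/\eta$ itemsets have frequency above $\eta/e^2$. For these we obtain (B) from (7), whose right-hand side is now $e^{-t\varepsilon/50}$. For any other itemset, (5) gives
$$\Pr(f_{\mathcal S}(x)\ge\eta)\le e^2(f(x)/\eta)e^{-t\eta},$$
and $f_{\mathcal S}(x)<\eta$ implies (B) for $x$. Together these events add at most $2e^2(m(\Delta)/\eta)e^{-t\varepsilon/50}$ to the failure probability. Since $\ln(1/\varepsilon)\le1/\varepsilon$, the total is at most $\delta$ for large enough $C$. Lemma 2 completes the proof. □

## 4 Algorithm for datasets with few items

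In this section $n\le K$. We show that $O(\varepsilon^{-2}\ln(2K/\delta))$ transactions suffice, although $\ln m$ may be of order $\ln^2K$ even when $w\le\log_2K$. Set
$$r=\min\{w,\lfloor\log_2(K+1)\rfloor\},\quad\lambda=\log_2(8K),\quad h=\lambda/r,\quad R=2re^h,$$
$$u=\left\lceil\ln\frac{14K^2}\delta\right\rceil,\quad\eta=\frac\varepsilon{200},\quad t=2\left\lceil\frac u{4\eta^2}\right\rceil,\quad\theta=\frac{100\lambda}{\varepsilon t}.$$
These choices give $1\le r\le\lambda\le2u$, $1\le h\le\lambda$, $e^{-\lambda}\le1/(8K)$, $\theta\le1/100$ and $2\eta\theta t=\lambda$.

For a multiset $\mathcal T$ of transactions, an itemset $z$ and an item $a$, define
$$c_{\mathcal T}(a|z)=\theta\bigl(\sigma_{\mathcal T}(z)-\sigma_{\mathcal T}(z\cup\{a\})\bigr),\qquad Z_{\mathcal T}(z)=\sum_{a\in\mathcal I}e^{-c_{\mathcal T}(a|z)}.$$
Thus $c_{\mathcal T}(a|z)$ measures the support lost by adding $a$ to $z$. We say that $z$ is *crowded* in $\mathcal T$ if $Z_{\mathcal T}(z)\ge R$. Removing transactions from $\mathcal T$ preserves this property.

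The procedure $\mathrm{Draw}(\mathcal T,z)$ assigns to each item the charge
$$\gamma(a)=\min\{\lambda,\,h+c_{\mathcal T}(a|z)\}.$$
It picks independent items $a_1,a_2,\dots$, choosing $a$ with probability $e^{-c_{\mathcal T}(a|z)}/Z_{\mathcal T}(z)$. It stops at the first $N$ with $\gamma(a_1)+\dots+\gamma(a_N)\ge\lambda$ and returns $\{a_1,\dots,a_N\}$. Every charge is at least $h$, so $N\le r\le w$.

---

**Algorithm 1** (for $n\le K$)

1. Take a sample $\mathcal S=(\tau_1,\dots,\tau_t)$, and let $\mathcal S_j$ be its prefix of length $j$. Call an itemset a *hub* if it is crowded in $\mathcal S$ and is not in $F_{\mathcal S}$.
2. Compute the family $\mathcal A$ of itemsets $y$ such that $|y|\le r$, $f_{\mathcal S}(y)\ge f_{\mathcal S}^{(K)}-2\eta$, and no proper subset of $y$ is a hub. Initialize $\mathcal C=\mathcal A$.
3. For each hub $z\in\mathcal A$, repeat $12(K+u)$ times: choose $j$ uniformly in $\{t/2,\dots,t-1\}$ and add the result of $\mathrm{Draw}(\mathcal S_j,z)$ to $\mathcal C$.
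4. Take a new sample of size at least $(8/\varepsilon^2)\ln(4|\mathcal C|/\delta)$. Return $K$ members of $\mathcal C$ that are most frequent in it, with their frequencies in it.

---

The family $\mathcal A$ contains $F_{\mathcal S}$ and is closed under taking nonempty subsets. We first show that it is small.

**Lemma 3.** *For every sample, $|\mathcal A|\le2K^2e^{4\lambda}=O(K^8)$.*

*Proof.* Assign each $y\in\mathcal A$ a root $z_0\in F_{\mathcal S}^+$: the root is $y$ itself if $y\in F_{\mathcal S}$, and $\partial_{\mathcal S}y$ otherwise. There are at most $n(K+1)\le2K^2$ roots. A root in $F_{\mathcal S}$ has only one itemset assigned to it. So fix a root $z_0\notin F_{\mathcal S}$ and an integer $k$ with $0\le k\le r$.

For a sequence of items $(a_1,\dots,a_k)$, put $z_i=z_0\cup\{a_1,\dots,a_i\}$. Give the sequence the weight
$$\prod_{i=1}^ke^{-c_{\mathcal S}(a_i|z_{i-1})}=e^{-\theta t(f_{\mathcal S}(z_0)-f_{\mathcal S}(z_k))}.$$
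Call it admissible if none of $z_0,\dots,z_{k-1}$ is crowded in $\mathcal S$. Summing over $a_k$, then over $a_{k-1}$, and so on, shows that the admissible sequences have total weight at most $R^k$.

Let $y\in\mathcal A$ have root $z_0$ and $|y\setminus z_0|=k$. A proper subset of $y$ that contains $z_0$ is not in $F_{\mathcal S}$ and is not a hub, so it is not crowded. Hence all $k!$ orderings of $y\setminus z_0$ are admissible. Each has weight at least $e^{-2\eta\theta t}=e^{-\lambda}$, since $f_{\mathcal S}(z_0)\le f_{\mathcal S}^{(K)}\le f_{\mathcal S}(y)+2\eta$.

The number of itemsets with root $z_0$ is therefore at most
$$e^\lambda\sum_{k=0}^r\frac{R^k}{k!}\le e^\lambda e^{hr}e^{2r}\le e^{4\lambda}.\qquad□$$

The next lemma shows that Draw produces many different itemsets, and bounds the chance that its result is missing from a given transaction.

**Lemma 4.** *Let $z$ be crowded in $\mathcal T$, let $y=\mathrm{Draw}(\mathcal T,z)$, and put $G_{\mathcal T}=\sum_a\gamma(a)e^{-c_{\mathcal T}(a|z)}$. For every itemset $x$ and every transaction $\tau$,*
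$$\Pr(y=x)\le\frac1{8K},\qquad\Pr(y\not\subseteq\tau)\le\frac{2\lambda}{G_{\mathcal T}}\sum_{a\notin\tau}e^{-c_{\mathcal T}(a|z)}.$$

*Proof.* We have $e^{-c_{\mathcal T}(a|z)}\le e^{h-\gamma(a)}$. A run of length $N$ has total charge at least $\lambda$, so its probability is at most $e^{-\lambda}(e^h/R)^N=e^{-\lambda}(2r)^{-N}$. If $x$ can be returned, then $|x|\le r$, and at most $r^N$ runs of length $N$ return it. Summing over $N\ge1$ gives $\Pr(y=x)\le e^{-\lambda}\le1/(8K)$.

The total charge of a run is less than $2\lambda$. Wald's identity therefore gives $\mathbb E[N]\,G_{\mathcal T}/Z_{\mathcal T}(z)\le2\lambda$. By the same identity, the expected number of picks outside $\tau$ is
$$\mathbb E[N]\sum_{a\notin\tau}e^{-c_{\mathcal T}(a|z)}/Z_{\mathcal T}(z).$$
This expectation bounds $\Pr(y\not\subseteq\tau)$. □

We now show that the generated itemsets are almost as frequent as $z$ in the dataset itself. The proof uses no union bound over the possible results of Draw.

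**Lemma 5.** *Fix an itemset $z$. With probability at least $1-2e^{-u}$ over $\mathcal S$, the following holds. If $z$ is crowded in $\mathcal S$, and $y$ is generated from $z$ as in Step 3, then*
$$\mathbb E[f(z)-f(z\cup y)\mid\mathcal S]\le\varepsilon/4.$$

*Proof.* Define $\ell(\mathcal T,\tau)=\Pr(\mathrm{Draw}(\mathcal T,z)\not\subseteq\tau)$ if $z\subseteq\tau$ and $z$ is crowded in $\mathcal T$. In all other cases put $\ell(\mathcal T,\tau)=0$. We first prove that every multiset $\mathcal T$ satisfies
$$\sum_{\tau\in\mathcal T}\ell(\mathcal T-\tau,\tau)\le M:=3\lambda/\theta,\tag{8}$$
where $\mathcal T-\tau$ is $\mathcal T$ with one copy of $\tau$ removed.

Write $c(a)=c_{\mathcal T}(a|z)$. Removing $\tau$ decreases $c(a)$ by $\theta$ if $z\subseteq\tau$ and $a\notin\tau$, and leaves it unchanged otherwise. Since $h\ge1$, the function $c\mapsto\min\{\lambda,h+c\}e^{-c}$ is nonincreasing for $c\ge0$. Hence $G_{\mathcal T-\tau}\ge G_{\mathcal T}$. For each $a$, exactly $c(a)/\theta$ members of $\mathcal T$ contain $z$ and not $a$. By Lemma 4, the sum in (8) is thus at most
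$$\frac{2\lambda e^\theta}{\theta\,G_{\mathcal T}}\sum_ac(a)e^{-c(a)}.$$

We may assume that $z$ is crowded in some $\mathcal T-\tau$, since otherwise the sum vanishes. Then $G_{\mathcal T}\ge Z_{\mathcal T}(z)\ge e^{-\theta}R\ge2$. Also $c(a)\le\gamma(a)+\max\{0,c(a)-\lambda\}$, and $(c-\lambda)e^{-c}\le e^{-\lambda}$ for all $c$. It follows that
$$\sum_ac(a)e^{-c(a)}\le G_{\mathcal T}+ne^{-\lambda}\le G_{\mathcal T}+\tfrac18\le\tfrac{17}{16}G_{\mathcal T}.$$
As $\theta\le1/100$, this proves (8).

The rest of the proof is the argument of [1], which we include for completeness. For $t/2<j\le t$, let $X_j=\ell(\mathcal S_{j-1},\tau_j)\in[0,1]$ and $Y_j=\mathbb E[X_j\mid\mathcal S_{j-1}]$. All sums below range over these $j$.

By convexity, $\mathbb E[e^{-X_j}\mid\mathcal S_{j-1}]\le e^{-(1-1/e)Y_j}$. Hence $\exp\sum((1-1/e)Y_j-X_j)$ has expectation at most 1. By Markov's inequality, except with probability $e^{-u}$,
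$$(1-1/e)\sum Y_j\le\sum X_j+u.\tag{9}$$

Next, let $\mathcal G_j$ be generated by the unordered multiset $\mathcal S_j$ and by $\tau_{j+1},\dots,\tau_t$. It determines $X_{j+1},\dots,X_t$. Given $\mathcal G_j$, the transaction $\tau_j$ is uniform in $\mathcal S_j$, so (8) gives $\mathbb E[X_j\mid\mathcal G_j]\le M/j\le2M/t$. Thus $\mathbb E[e^{X_j}\mid\mathcal G_j]\le e^{2(e-1)M/t}$. Conditioning successively on $\mathcal G_{t/2+1},\dots,\mathcal G_t$ yields $\mathbb E\exp\sum X_j\le e^{(e-1)M}$. So, except with probability $e^{-u}$,
$$\sum X_j\le(e-1)M+u.\tag{10}$$

Inequalities (9) and (10) give $\sum Y_j\le3M+4u$. If $z$ is crowded in $\mathcal S$, it is crowded in every prefix, and then
$$\mathbb E[f(z)-f(z\cup y)\mid\mathcal S]=\frac2t\sum Y_j\le\frac{18\varepsilon}{100}+\frac{8u}t\le\frac\varepsilon4.\qquad□$$

**Theorem 3.** *Let $n\le K$ and $\varepsilon,\delta\in(0,1)$. Algorithm 1 returns an $\varepsilon$-approximation with probability at least $1-\delta$, using a fixed number $O(\varepsilon^{-2}\ln(2K/\delta))$ of transactions. It performs a number of arithmetic operations polynomial in $K$, $1/\varepsilon$ and $\ln(1/\delta)$.*

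*Proof.* Assume that $\mathcal S$ satisfies (A), and that the conclusion of Lemma 5 holds for every $z\in F_{\mathcal D}$. The family $F_{\mathcal D}$ does not depend on the sample, so this fails with probability at most $(4K^2+2K)e^{-u}$.

Call an itemset *good* if its frequency in $\mathcal D$ is at least $f^{(K)}-\varepsilon/2$. We claim that $\mathcal C$ contains $K$ good itemsets, except with probability $e^{-u}$. This is clear if $F_{\mathcal D}\subseteq\mathcal A$.

Otherwise, choose a minimal $x\in F_{\mathcal D}\setminus\mathcal A$. We have $|x|\le r$, and Lemma 1 gives $f_{\mathcal S}(x)>f_{\mathcal S}^{(K)}-2\eta$. So some proper subset $z$ of $x$ is a hub. This $z$ is in $F_{\mathcal D}$, and by minimality it is in $\mathcal A$. Step 3 therefore generates itemsets $y$ from it.

Since $f(y)\ge f(z\cup y)$ and $f(z)\ge f^{(K)}$, Lemma 5 and Markov's inequality show that each $y$ is good with probability at least $1/2$. As long as fewer than $K$ distinct good itemsets have been generated, Lemma 4 shows that the next one is good and new with probability at least $1/2-1/8=3/8$. By (4), a binomial variable with parameters $12(K+u)$ and $3/8$ is below $K$ with probability at most $e^{-u}$. This proves the claim. The failure probability so far is at most $7K^2e^{-u}\le\delta/2$.

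By (3), with probability at least $1-\delta/2$ all estimates in Step 4 have error less than $\varepsilon/4$. This gives **P3**. The $K$ good candidates have estimates above $f^{(K)}-3\varepsilon/4$. Hence so do the reported itemsets, which gives **P1**.

For **P2**, let $f(x)\ge f^{(K)}+\varepsilon$. By Lemma 1, $x\in F_{\mathcal S}\subseteq\mathcal C$. Every candidate whose estimate is at least that of $x$ has frequency greater than $f^{(K)}$. There are fewer than $K$ such itemsets, so $x$ is reported.

Lemma 3 bounds $|\mathcal C|$ in advance by $O(K^8(K+u))$, so a fixed size $O(u/\varepsilon^2)$ suffices in Step 4. The family $F_{\mathcal S}$ is computed by adding, $K$ times, the first one-item extension in the ordering. The family $\mathcal A$ is computed level by level, testing the one-item extensions of its members. Each tested itemset has at most $2^r\le K+1$ subsets. All steps therefore take polynomial time. □

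## 5 Progressive selection of the items

It remains to reduce the universe to $K$ items. As in [5], we keep the items that appear most frequent.

**Lemma 6.** *Let $n>K$. Suppose that all item frequencies are estimated within $\varepsilon/4$, and let $\mathcal J$ consist of $K$ items with the largest estimates. Then an $(\varepsilon/2)$-approximation for the restriction of $\mathcal D$ to $\mathcal J$ is an $\varepsilon$-approximation for $\mathcal D$.*

*Proof.* For $a\notin\mathcal J$ and $b\in\mathcal J$ we have $f(\{b\})\ge f(\{a\})-\varepsilon/2$. Let $\varphi\le f^{(K)}$ be the $K$-th largest frequency in $U(\mathcal J,w)$.

If all members of $F_{\mathcal D}$ lie in $\mathcal J$, then $\varphi=f^{(K)}$. Otherwise some item outside $\mathcal J$ has frequency at least $f^{(K)}$, and the $K$ singletons of $\mathcal J$ show that $\varphi\ge f^{(K)}-\varepsilon/2$. In both cases **P1** follows.

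Let $f(x)\ge f^{(K)}+\varepsilon$. If $x$ had an item outside $\mathcal J$, all $K$ items of $\mathcal J$ would have frequency greater than $f^{(K)}$, which is impossible. So $x\subseteq\mathcal J$ and $f(x)\ge\varphi+\varepsilon/2$, which gives **P2**. Property **P3** is inherited. □

We obtain the estimates by a hold-out test. For $j=0,1,\dots$, Phase $j$ takes two new samples $\mathcal S$ and $\mathcal S'$, each of size
$$t_j=2^j\left\lceil64\varepsilon^{-2}\ln(4/\delta)\right\rceil.$$
It stops, with the estimates $f_{\mathcal S}$, if
$$|f_{\mathcal S}(\{a\})-f_{\mathcal S'}(\{a\})|\le\varepsilon/8\quad\text{for all }a\in\mathcal I.\tag{11}$$
We then run Algorithm 1 on $\mathcal J$, with new transactions and with parameters $\varepsilon/2$ and $\delta/2$. If $n\le K$, the selection is skipped.

Let $\bar\Delta$ be the average transaction length. Let $v$ be the VC-dimension of the sets $\{\tau\in\mathcal D:a\in\tau\}$, for $a\in\mathcal I$. Only single items are involved, so $v$ is at most the quantity $d$ of [15]. We use the theorem that $O(\eta^{-2}(v+\ln(1/\delta)))$ samples estimate the measures of all sets in a system of VC-dimension $v$ within $\eta$, with probability $1-\delta$ [8].

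**Theorem 4.** *For all $n,K,w$ and all $\varepsilon,\delta\in(0,1)$, the progressive algorithm returns an $\varepsilon$-approximation with probability at least $1-\delta$. Its expected sample size is*
$$O\left(\frac{\min\{v,\ln(1+\bar\Delta)\}+\ln(2K/\delta)}{\varepsilon^2}\right),$$
*and its expected running time is polynomial in $n$, $K$, $1/\varepsilon$ and $\ln(1/\delta)$. If a bound $\Delta\ge\max\{1,\bar\Delta\}$ is known, a fixed sample size $O(\varepsilon^{-2}\ln(2\Delta K/\delta))$ suffices.*

*Proof.* Condition on the sample $\mathcal S$ of Phase $j$, and suppose that its error on some item $a$ exceeds $\varepsilon/4$. Then (11) requires $\mathcal S'$ to err on this same item by more than $\varepsilon/8$. By (3), this has probability at most $2(\delta/4)^{2^{j+1}}$. The sum over $j$ is less than $\delta/2$, so correctness follows from Lemma 6 and Theorem 3.

The item frequencies sum to $\bar\Delta$. By (6) and the VC theorem, there is
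$$t^*=O\bigl(\varepsilon^{-2}(1+\min\{v,\ln(1+\bar\Delta)\})\bigr)$$
such that any sample of size at least $t^*$ estimates all of them within $\varepsilon/16$ with probability at least $7/8$. Each phase with $t_j\ge t^*$ thus stops with probability at least $3/4$. Since the sizes only double, the selection uses $O(t_0+t^*)$ transactions in expectation. Adding the cost of Algorithm 1 gives the stated bounds.

If $\Delta$ is known, (6) shows that a single sample of size $O(\varepsilon^{-2}\ln(2\Delta/\delta))$ provides the estimates. □

The progressive algorithm of [13] starts with $(8/\varepsilon^2)\ln(8K/\delta)$ transactions. Theorem 4 stays within a constant factor of this best case on every dataset with $\bar\Delta\le(2K/\delta)^{O(1)}$.

## 6 Lower bounds

Throughout this section $\varepsilon\le1/40$ and $\delta\le1/4$. An algorithm may be randomized and may decide adaptively when to stop sampling. It must succeed with probability at least $1-\delta$ on every dataset whose transactions have at most $\Delta$ items. Its *cost* $T$ is the supremum of its expected sample size over these datasets, and we may assume that $T$ is finite.

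We describe datasets by distributions on transactions. Any distribution with rational probabilities is realized by a dataset.

Let $P$ and $Q$ be two such distributions with $\mathrm{KL}(P\|Q)<\infty$. By Wald's identity, the divergence between the laws of a complete run under $P$ and under $Q$ is $\mathrm{KL}(P\|Q)$ times the expected sample size under $P$. The data-processing inequality then gives, for any event $E$ concerning the output,
$$T\cdot\mathrm{KL}(P\|Q)\ge\mathrm{kl}\bigl(\Pr\nolimits_P(E),\Pr\nolimits_Q(E)\bigr),\tag{12}$$
where $\mathrm{kl}$ is the binary divergence (see [6, Lemma 1]). We need the following form of Fano's inequality.

**Lemma 7.** *Let $P_0$ and $P_x$, for $x\in X$, be datasets with $\mathrm{KL}(P_x\|P_0)\le\alpha$. Suppose that each possible output is correct for at most a fraction $1/L$ of the $P_x$. Then $\alpha T\ge\frac34\ln L-\ln2$.*

*Proof.* By averaging, there is an $x$ such that the output under $P_0$ is correct for $P_x$ with probability at most $1/L$. Apply (12) to this event, and use $\mathrm{kl}(p,p')\ge p\ln(1/p')-\ln2$. □

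Our datasets use $g$ disjoint groups of $q$ items, with $gq\le\Delta$. The other items never occur. The set $X$ consists of the $q^g$ *transversals*, which contain one item from each group. The distance between two transversals is the number of groups in which they differ. For $q\ge2$, the fraction of $X$ within distance $g/8$ of a given transversal is at most
$$\binom g{\lfloor g/8\rfloor}q^{-7g/8}\le(8e)^{g/8}q^{-7g/8}\le q^{-g/4}.\tag{13}$$

**Theorem 5.** *Every algorithm that computes an $\varepsilon$-approximation has cost $\Omega(\Lambda/\varepsilon^2)$.*

*Proof.* Fix a rational $\beta\in[16\varepsilon,17\varepsilon]$. A transaction of $P_0$ is generated by choosing a group uniformly at random. It contains all items of the other groups, and each item of the chosen group independently with probability $1/2$.

The dataset $P_x$ differs only in that the item of $x$ in the chosen group has probability $1/2+\beta$. Thus $\mathrm{KL}(P_x\|P_0)\le\mathrm{kl}(1/2+\beta,1/2)\le4\beta^2$. Under $P_x$, a transversal at distance $i$ from $x$ has frequency $1/2+\beta(1-i/g)$.

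Note that an itemset must be reported if its frequency exceeds all others by more than $\varepsilon$. This follows from **P1** when $K=1$, and from **P2** when $K\ge2$. We use three choices of $g$ and $q$.

*Dependence on $\delta$.* Take $g=q=1$. The single item must be reported under both $P_0$ and $P_x$, and by **P3** no output is correct for both. Then (12) gives
$$4\beta^2T\ge\mathrm{kl}(1-\delta,\delta)\ge\tfrac14\ln(1/\delta).$$

*Dependence on $\Delta$.* Take $g=1$ and $q=\Delta$. Under $P_x$, a correct output reports $x$, and gives it a larger estimate than any other itemset. So Lemma 7 applies with $L=\Delta$.

*Dependence on $K'=\min\{K,m(\Delta)\}$.* Assume $K'\ge4$, and let $s$ be the largest integer with $m(s)<K'$. Then $2\le s<\Delta$. Take $g=\min\{w,\lfloor s/2\rfloor\}$ and $q=\lfloor s/g\rfloor\ge2$.

If $g=w$, then $m(s+1)\le(e(s+1)/w)^w\le(e(q+1))^g$. Otherwise $m(s+1)\le2^{s+1}\le2^{4g}$. In both cases $K'\le m(s+1)\le q^{4g}$.

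Fewer than $K$ itemsets have positive frequency, so $f^{(K)}=0$ and every transversal must be reported. Suppose that one output is correct for both $P_x$ and $P_{x'}$. By **P3**, the frequencies of $x$ in the two datasets differ by at most $2\varepsilon$. Hence $x$ and $x'$ are at distance at most $g/8$. By (13), Lemma 7 applies with $L=q^{g/4}\ge(K')^{1/16}$.

We have shown that $\varepsilon^2T$ is $\Omega(\ln(1/\delta))$, $\Omega(\ln\Delta)-O(1)$ and $\Omega(\ln K')-O(1)$. Since $\delta\le1/4$, the first bound absorbs the additive constants, and the theorem follows. □

**Theorem 6.** *Every algorithm that computes a complete $\varepsilon$-approximation has cost $\Omega(\varepsilon^{-1}\ln m(\Delta))$. The same holds for every algorithm that computes an $\varepsilon$-approximation by returning $\mathrm{TOPK}(\mathcal S)$, where $\mathcal S$ consists of sampled transactions.*

*Proof.* By Theorem 5, it suffices to prove $\varepsilon T=\Omega(\ln m(\Delta))-O(\Lambda)$. This is trivial if $\Delta=1$ or $K>m(\Delta)$.

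Put $\Delta'=\lfloor\Delta/2\rfloor$. If $m(\Delta')<K\le m(\Delta)$, then splitting $\Delta$ items into three parts of size at most $\Delta'$ gives $m(\Delta)\le(m(\Delta')+1)^3\le K^3$. The claim is again trivial. So assume $K\le m(\Delta')$.

Let $g\le\Delta'$ be the least integer with $g\ge\min\{w,\Delta'\}$ and $m(g)\ge K$. Put $q=\lfloor\Delta/g\rfloor\ge2$ and $k=\min\{w,\lceil g/8\rceil\}$, and fix a rational $p\in[2\varepsilon/k,3\varepsilon/k]$.

Under $P_0$, each of the $gq$ items is absent independently with probability $p$. The dataset $P_x$ differs only in that the items of $x$ are always present. Then
$$\mathrm{KL}(P_x\|P_0)=-g\ln(1-p)\le6g\varepsilon/k.$$

Under $P_x$ we have $f^{(K)}=1$, and the top-$K$ itemsets are the subsets of $x$ of size at most $w$. They have frequency 1 in every sample, so $\mathrm{TOPK}(\mathcal S)$ contains all of them. On these datasets, a correct output of either kind of algorithm is therefore complete.

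Let $x$ and $x'$ be at distance greater than $g/8$, and choose $k$ items of $x'\setminus x$. A complete approximation for $P_{x'}$ reports this itemset. Under $P_x$ its frequency is $(1-p)^k\le e^{-2\varepsilon}<1-\varepsilon$, so reporting it violates **P1**. Lemma 7 and (13) now give
$$\varepsilon T\ge\frac k{6g}\left(\frac3{16}g\ln q-\ln2\right)\ge\frac{k\ln q}{32}-1.$$

It remains to check that $\ln m(\Delta)=O(k\ln q+\ln K)$. Note that $8k\ge\min\{w,g\}$. If $g<w$, then $g=\Delta'$ and $\ln m(\Delta)\le\Delta\le3g\le24k$. If $g\ge w$, then
$$\ln m(\Delta)\le w\ln(e\Delta/w)\le w\ln(e(q+1))+w\ln(g/w).$$
The first term is $O(k\ln q)$. The second vanishes if $g=w$. If $g>w$, the minimality of $g$ gives $K>\binom{g-1}w\ge((g-1)/w)^w$, so the second term is at most $\ln K+1$. □

The datasets of Theorem 6 have many ties. The next result shows that direct mining remains suboptimal when it reports exactly $K$ itemsets, however it breaks ties.

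**Theorem 7.** *There are absolute constants $K_0$ and $\varepsilon_0>0$ with the following property. Let $\Delta=n\ge K\ge K_0$, $w\ge\log_2K$ and $\varepsilon\le\varepsilon_0$. Suppose that $K$ most frequent itemsets of a sample of size $t$, chosen by any tie-breaking rule, give an $\varepsilon$-approximation with probability at least $3/4$ on every dataset. Then $t=\Omega(\varepsilon^{-1}\ln K\ln n)$.*

*Proof.* Put $k=\frac12\log_2K$, and choose a rational $p$ with $0.9k\le n(1-p)^t\le1.1k$. Let each item be absent independently with probability $p$. Since $n\ge K$, we have $f^{(K)}=1-p$. Theorem 5 gives $t=\Omega(\varepsilon^{-2}\ln n)$, so $p\le(\ln n)/t\le\varepsilon$ if $\varepsilon_0$ is small enough.

Let $y$ be the set of items that occur in every sampled transaction. Its size is binomial with mean $n(1-p)^t$. For large $K_0$, Chebyshev's inequality gives $k/2\le|y|\le2k$ with probability at least $1/2$. In that event $|y|\le w$, and the itemsets of sample frequency 1 are the fewer than $K$ nonempty subsets of $y$. Hence $y$ is reported.

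Property **P1** then forces $(1-p)^{k/2}\ge1-p-\varepsilon\ge1-2\varepsilon$. Taking logarithms,
$$\frac k{2t}\ln\frac n{1.1k}\le3\varepsilon.$$
Since $\ln(n/(1.1k))\ge\frac12\ln n$ for large $K_0$, the theorem follows. □

We can now collect the bounds.

**Corollary 1.** *Let $1\le\Delta\le n$, $1\le K\le m$, $\varepsilon\le1/40$ and $\delta\le1/4$. The optimal cost of an $\varepsilon$-approximation is given by (1). The optimal cost of a complete $\varepsilon$-approximation, and the sample size needed by direct mining, are given by (2). All three are attained with samples of fixed size.*

*Proof.* The lower bounds are Theorems 5 and 6. The upper bound in (2) is Theorem 2. The upper bound in (1) follows from Theorem 4 if $K\le m(\Delta)$. If $K>m(\Delta)$, it follows from Theorem 2, because then $\ln m(\Delta)\le\Lambda$. □

## 7 Conclusions

We determined the worst-case sample size for approximating the top-$K$ frequent itemsets, within constant factors, for all values of $K$, $w$ and the transaction length. Up to such factors, the task costs no more than estimating the frequencies of single items and of $K$ fixed itemsets. Direct mining pays an additional term $\varepsilon^{-1}\ln m(\Delta)$, as does any method that must report all true top-$K$ itemsets.

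Several questions remain. The constants of Algorithm 1 and the degree of its running time are large, and we have not evaluated it experimentally. Theorem 1, which has small explicit constants, is the result most ready for use. Our optimality statements concern the worst case, and the bound of [15] can be smaller on a particular dataset whose VC-dimension is much less than $\ln K$. It would be interesting to find the best leading constant in (1), and a progressive algorithm that is optimal on each individual dataset.
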